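\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Lattice walks are extremal for geometric\\ Littlewood--Offord problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=a_1\xi_1+\dots+a_n\xi_n$, where the $a_i\in\RR^d$ are nonzero and the $\xi_i$ are independent random signs. Fox, Kwan and Spink proved that $\Pr(X\in S)\le n^{-1/2+o(1)}$ if $S$ is definable in an o-minimal structure and contains no line segment. We determine the worst case of this probability, up to a constant factor, for \emph{every} set $S\subseteq\RR^d$: if it tends to zero at all, it has the order of the largest density of $S$ in an arithmetic progression of length $\lceil\sqrt n\rceil$. For sets of finite VC-dimension, which include all definable sets, we prove more generally that among coefficients robustly spanning $r$ dimensions, a walk on a lattice of rank $r$ is extremal up to a constant factor. Consequences include a Hal\'asz-type theorem for all definable sets, the optimal bounds $O(n^{-1/2})$ in rank one and $O(n^{-3/4})$ in rank two for definable sets without line segments, and optimal bounds in every rank for points in convex position.
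\end{abstract}

\section{Introduction}

Throughout, $\xi_1,\dots,\xi_n$ are independent and uniform on $\{-1,1\}$, and $X=a_1\xi_1+\dots+a_n\xi_n$ for some $a_1,\dots,a_n\in\RR^d$. Sharpening work of Littlewood and Offord~\cite{LO}, Erd\H os~\cite{Erd} showed that if the $a_i$ are nonzero then $X$ takes any given value with probability $O(n^{-1/2})$. Hal\'asz~\cite{Hal} improved this to $O(n^{-d/2})$ when the $a_i$ robustly span $\RR^d$. Both bounds are attained when the coefficients are copies of a few linearly independent vectors, so that $X$ is the endpoint of a random walk on a lattice.

Fox, Kwan and Spink~\cite[Question~1]{FKS} asked what can be said when the single value is replaced by a set $S\subseteq\RR^d$. Their main theorem \cite[Theorem~1.1]{FKS} is that
\begin{equation}\label{eq:FKS}
\Pr(X\in S)\le n^{-1/2+o(1)}
\end{equation}
for nonzero $a_i$, provided that $S$ is definable in an o-minimal structure and contains no line segment. They conjectured that the truth is $O(n^{-1/2})$.

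Grebennikov and Kwan~\cite{GK} later introduced the idea of reducing such problems to counting lattice points in $S$. They obtained the bound $O(n^{-1/2})$ for semi-algebraic sets without line segments and for points in convex position, and they proved a Hal\'asz-type bound for algebraic varieties conjectured by Kwan and Sauermann~\cite{KS}. Their reduction loses a polylogarithmic factor, which these applications can afford. They do not treat definable sets, though they suggest that their method could be adapted to them. The semi-algebraic bound also follows, by an argument in \cite{FKS}, from the recent proof of the Gotsman--Linial conjecture~\cite{OAI} (see also \cite{Gre}).

In this paper we show that lattice walks are extremal up to a constant factor, for each individual set $S$, under a purely combinatorial assumption.

\begin{defn}
Let $1\le r\le d$ and $b,L\ge1$ be integers. The sequence $(a_1,\dots,a_n)$ is \emph{$(r,b)$-spanning} if every linear subspace of dimension less than $r$ omits at least $b$ of its terms. A \emph{grid} of rank $r$ and side $L$ is a set
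\[
Q=\{x+t_1v_1+\dots+t_rv_r: t_1,\dots,t_r\in\{0,\dots,L-1\}\}
\]
with linearly independent \emph{generators} $v_1,\dots,v_r\in\RR^d$. For $S\subseteq\RR^d$, let
\[
p_r(S,b)=\sup\Pr(x+X\in S),\qquad \delta_r(S,L)=\max\frac{|S\cap Q|}{|Q|}.
\]
The supremum is over all $x\in\RR^d$ and all $(r,b)$-spanning sequences of any length, and the maximum is over all grids of rank $r$ and side $L$.
\end{defn}

For example, $n$ nonzero vectors are $(1,n)$-spanning, and a sequence containing $b$ disjoint bases of $\RR^d$ is $(d,b)$-spanning. The translation by $x$ is only a convenience, as it can be simulated by one more coefficient at the cost of a factor $2$.

The \emph{VC-dimension} of $S$ is the supremum of the sizes of the finite sets $Y\subseteq\RR^d$ all of whose subsets have the form $Y\cap(S+x)$. A \emph{$D$-cube} is a set $x+\{0,v_1\}+\dots+\{0,v_D\}$ with $v_1,\dots,v_D$ nonzero (and not necessarily distinct).

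\begin{thm}\label{thm:main}
For all $r,D\ge1$ there is $C_{r,D}$ such that the following holds. Suppose that $S\subseteq\RR^d$ either has VC-dimension at most $D$ or contains no $D$-cube. If $(a_1,\dots,a_n)$ is $(r,b)$-spanning, then
\[
\Pr(X\in S)\le C_{r,D}\frac{|S\cap Q|}{|Q|}
\]
for some grid $Q$ of rank $r$ and side $\lceil\sqrt b\rceil$ whose generators are among $2a_1,\dots,2a_n$. Moreover, for some $c_r>0$ depending only on $r$,
\[
c_r\,\delta_r(S,\lceil\sqrt b\rceil)\le p_r(S,b)\le C_{r,D}\,\delta_r(S,\lceil\sqrt b\rceil).
\]
\end{thm}

If $S$ contains an $n$-cube then $p_1(S,n)=1$. So the case $r=1$ answers the question of Fox, Kwan and Spink up to a constant factor, with no assumption on $S$ at all.

\begin{cor}\label{cor:all}
For every $S\subseteq\RR^d$, either $p_1(S,n)=1$ for all $n$, or
\[
p_1(S,n)=\Theta_S\Big(n^{-1/2}\max_P|S\cap P|\Big),
\]
where $P$ ranges over the arithmetic progressions of length $\lceil\sqrt n\rceil$ in $\RR^d$.
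\end{cor}

The next two subsections give explicit consequences, and the third describes the proof.

\subsection{Definable sets}

From now on, ``definable'' means definable, with parameters, in an o-minimal expansion of the real field (see \cite{vdD}). Every definable set has finite VC-dimension \cite[Chapter~5]{vdD}, so Theorem~\ref{thm:main} applies to it. In the setting of \eqref{eq:FKS} we obtain the following.

\begin{thm}\label{thm:linefree}
Let $S\subseteq\RR^d$ be a definable set containing no line segment, and let $(a_1,\dots,a_n)$ be $(r,b)$-spanning. Then for every $\eps>0$,
\[
\Pr(X\in S)=\begin{cases}
O_S(b^{-1/2})&\text{if }r=1,\\
O_S(b^{-3/4})&\text{if }r=2,\\
O_{S,\eps}(b^{-3/2+1/\sqrt3+\eps})&\text{if }r\ge3.
\end{cases}
\]
\end{thm}

The first case is \cite[Conjecture~1.2]{FKS}. The second shows that a probability of order $n^{-1/2}$ forces all but $O(n^{2/3})$ of the coefficients to be parallel. These two bounds are optimal, as one sees by applying the lower bound in Theorem~\ref{thm:main} to a point and to a parabola. In the third case the exponent is $-0.922\ldots$, and we do not claim that it is optimal (see Section~\ref{sec:concluding}).

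Line segments need not be excluded once the rank exceeds the dimension of $S$.

\begin{thm}\label{thm:definable}
Let $S\subseteq\RR^d$ be a definable set of dimension $k$, and let $(a_1,\dots,a_n)$ be $(r,b)$-spanning with $r>k$.
\begin{enumerate}
\item We have $\Pr(X\in S)=O_S(b^{-(r-k)/2})$.
\item If $k\ge1$ and $S$ contains no nonempty open subset of a $k$-dimensional affine subspace, then $\Pr(X\in S)=O_S(b^{-(r-k)/2-1/4})$.
\item If $S$ contains no infinite connected semi-algebraic set, then $\Pr(X\in S)=O_{S,\eps}(b^{-r/2+\eps})$ for every $\eps>0$.
\end{enumerate}
\end{thm}

Part 1 is the o-minimal analogue of the Kwan--Sauermann conjecture, and is attained by a $k$-dimensional subspace. Part 2 is attained by the product of a parabola and $\RR^{k-1}$. For varieties, \cite[Theorem~1.4]{GK} gives this exponent with an additional polylogarithmic factor. Part 3 is optimal up to the $\eps$. We also extend Hal\'asz's small-ball inequality from points to definable sets.

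\begin{thm}\label{thm:smallball}
Let $S\subseteq\RR^d$ be a definable set of dimension $k$. Suppose that for each unit vector $e$ there are at least $b$ indices $i$ with $|\langle a_i,e\rangle|\ge1$. Then $\Pr(\dist(X,S)\le1)=O_S(b^{-(d-k)/2})$.
\end{thm}

\subsection{Points in convex position}

A set of points in convex position in $\RR^d$ contains no $(d+1)$-cube \cite[Lemma~6.1]{FKS}. Combining Theorem~\ref{thm:main} with a theorem of Andrews~\cite{And}, as Grebennikov and Kwan did with their reduction, we remove the polylogarithmic factor from \cite[Theorem~1.7]{GK}.

\begin{thm}\label{thm:convex}
If $S\subseteq\RR^d$ is in convex position and $(a_1,\dots,a_n)$ is $(r,b)$-spanning, then $\Pr(X\in S)=O_d(b^{-r/(r+1)})$. This is optimal up to the constant, for all $r\le d$ and all $b$.
\end{thm}

\subsection{Smoothing and counting translates}

The proof of Theorem~\ref{thm:main} uses no geometry. We show that $F(x)=\Pr(x+X\in S)$ stays large along a progression of length about $\sqrt n$ with some common difference $2a_i$. Thus the random sum can be traded for a random element of a progression, and $r$ such trades produce a grid.

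The differences of $F$ in the directions $2a_i$ are governed by degree-one Fourier coefficients. At any one point, Bessel's inequality says that most of these are $O(n^{-1/2})$. The difficulty is that as we move in direction $i$, the exceptional directions could always include $i$ itself. We show that $F$ is almost affine on small boxes spanned by typical coefficients. If many directions were exceptional along their own lines, such a box would give more distinguishable translates of $F$ than our assumption on $S$ permits. This yields a Lipschitz bound with no logarithmic loss (Section~\ref{sec:lipschitz}). A suitable choice of subsequence then makes the bound proportional to the maximum of $F$ (Section~\ref{sec:comparison}).

Some ingredients have precedents. Haussler's packing lemma was used to find almost-periods of sets of bounded VC-dimension by Alon, Fox and Zhao~\cite{AFZ}; see also Sisask~\cite{Sis}. When $S$ is a point, coefficients can be replaced by copies of a single one using Fourier analysis and H\"older's inequality, as in the work of Tao and Vu~\cite{TV}. For sets without cubes, we pass from a large value of $\Pr(X\in S)$ to additive structure in the same way as \cite{FKS,GK}.

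\section{Preliminaries on translates}

It is convenient to work with the vectors $v_i=2a_i$. For $I\subseteq[n]=\{1,\dots,n\}$ write
\[
W_I=\sum_{i\in I}\frac{1+\xi_i}{2}\,v_i,\qquad W=W_{[n]},
\]
so that $W$ is a translate of $X$. All random vectors in this paper have finite support. We will often use that, for independent $U,U'$ and a bounded function $f$, conditioning on $U'$ gives
\begin{equation}\label{eq:condition}
\sup_x\E f(x+U+U')\le\sup_x\E f(x+U).
\end{equation}
The following notion covers both of the assumptions in Theorem~\ref{thm:main}.

\begin{defn}
For $v=(v_1,\dots,v_n)$ with $n\ge2$, let $\Gamma(v)=\{\sum_i t_iv_i:t_i\in\{0,\dots,n\}\}$. A function $f:\RR^d\to[0,1]$ is \emph{$V$-tame for $v$} if, for every random vector $U$ and every $0<\eps\le1$, the set $\Gamma(v)$ can be coloured with at most $(n/\eps)^V$ colours so that
\[
\E|f(U+w)-f(U+w')|\le\eps
\]
whenever $w,w'$ have the same colour.
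\end{defn}

\begin{fact}\label{fact:tame}
Let $f$ be $V$-tame for $v=(v_1,\dots,v_n)$, and let $U$ be a random vector.
\begin{enumerate}
\item The function $y\mapsto\E f(y+U)$ is $V$-tame for $v$. In particular, so is every translate of $f$.
\item For finite nonempty $Y\subseteq\RR^d$ and $0<\eps\le1$, we can colour $\Gamma(v)$ with at most $(n|Y|/\eps)^V$ colours so that $\E|f(y+U+w)-f(y+U+w')|\le\eps$ for all $y\in Y$, whenever $w,w'$ have the same colour.
\item Let $A\ge1$. If $f\le M$ with $n^{-A}\le M\le1$, then $f/M$ is $3(A+1)V$-tame for every subsequence of $v$ of length $m\ge n^{1/3}$.
\end{enumerate}
\end{fact}

\begin{proof}
For the first part, add an independent copy of $U$ to the random vector in the definition. For the second, add an independent uniform element of $Y$ to $U$, and use $\eps/|Y|$ in place of $\eps$. For the third, use $M\eps$ in place of $\eps$, and note that $(n/(M\eps))^V\le(m/\eps)^{3(A+1)V}$.
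\end{proof}

We need three known results. Write $\rho=\max_x\Pr(X=x)$.

\begin{thm}[Haussler \cite{Hau}]\label{thm:haussler}
Let $\mu$ be a finitely supported probability measure and $0<\eps\le1$. In a set system of VC-dimension at most $D$, any collection of sets whose pairwise symmetric differences have measure greater than $\eps$ has at most $e(D+1)(2e/\eps)^D$ members.
\end{thm}

\begin{thm}[{\cite[Theorem~1.3]{FKS}}]\label{thm:relative}
If $S$ contains no $D$-cube and the $a_i$ are nonzero, then $\Pr(X\in S)=O_D(\rho^{1/(D2^{D-1})})$.
\end{thm}

\begin{thm}[Tao and Vu \cite{TV}]\label{thm:inverse}
For every $A$ there is $B$ such that the following holds for large $n$. If $a_1,\dots,a_n$ are integers and $\rho\ge n^{-A}$, then at least half of the $a_i$ lie in a set $\{s_1g_1+\dots+s_qg_q:s_j\in\ZZ,\ |s_j|\le N_j\}$ with $q\le B$ and $\prod_j(2N_j+1)\le n^B$.
\end{thm}

\begin{lem}\label{lem:tame}
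For all $D,A\ge1$ there is $V\ge1$ such that the following holds for $m$ large in terms of $D,A$. Let $S$ be as in Theorem~\ref{thm:main}, and let $v_1,\dots,v_{2m}$ be nonzero vectors with $\sup_x\Pr(x+W\in S)\ge m^{-A}$. Then $1_S$ is $V$-tame for some subsequence of length $m$.
\end{lem}

\begin{proof}
If $S$ has VC-dimension at most $D$, then any subsequence works. Indeed, let $\mu$ be the law of $U$, so that $\E|1_S(U+w)-1_S(U+w')|=\mu((S-w)\triangle(S-w'))$. Take a maximal collection of translates of $S$ at pairwise distances greater than $\eps/2$ in this sense, and colour $w$ by a member within distance $\eps/2$ of $S-w$. By Theorem~\ref{thm:haussler}, this uses at most $e(D+1)(4e/\eps)^D\le(m/\eps)^D$ colours.

If $S$ contains no $D$-cube, then by Theorem~\ref{thm:relative} some value of $W$ has probability at least $m^{-O(1)}$. The group generated by the $v_i$ is free abelian, so it has a homomorphism to $\ZZ$ which is injective on the finite set $\Gamma(v)$. Apply Theorem~\ref{thm:inverse} to the images of the $v_i$. We obtain a subsequence $v'$ of length $m$ with $|\Gamma(v')|\le m^{2q}\prod_j(2N_j+1)=m^{O(1)}$, and we give each element of $\Gamma(v')$ its own colour.
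\end{proof}

\section{A Lipschitz bound for tame functions}\label{sec:lipschitz}

This section is devoted to the main step of the proof.

\begin{thm}\label{thm:lipschitz}
For every $V\ge1$ there is $C_V$ such that the following holds. Let $g:\RR^d\to[0,1]$ be $V$-tame for $(v_1,\dots,v_n)$, and let $F(y)=\E g(y+W)$. Then for every $x\in\RR^d$ there is an index $i$ such that
\[
|F(x+tv_i)-F(x)|\le C_V\,t/\sqrt n\qquad\text{for all }t\in\{0,\dots,n\}.
\]
\end{thm}

After translating $g$ we may assume that $x=0$. We may also assume that $n$ is large in terms of $V$. Implicit constants in this section depend only on $V$. For distinct $i,j$ define
\[
h_i(y)=\E[\xi_i\,g(y+W)],\qquad h_{ij}(y)=\E[\xi_i\xi_j\,g(y+W)].
\]
Then for all $y$ we have
\begin{align}
F(y+v_j)-F(y)&=h_j(y)+h_j(y+v_j),\label{eq:first}\\
h_i(y+v_j)-h_i(y)&=h_{ij}(y)+h_{ij}(y+v_j),\label{eq:second}\\
h_1(y)^2+\dots+h_n(y)^2&\le1.\label{eq:bessel}
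\end{align}
To check \eqref{eq:first}, let $\phi(y)=\E g(y+W_{[n]\setminus\{j\}})$. Then $F(y)=(\phi(y+v_j)+\phi(y))/2$ and $h_j(y)=(\phi(y+v_j)-\phi(y))/2$, so both sides equal $(\phi(y+2v_j)-\phi(y))/2$. The same calculation with $\phi(y)=\E[\xi_i\,g(y+W_{[n]\setminus\{j\}})]$ gives \eqref{eq:second}, and \eqref{eq:bessel} is Bessel's inequality.

Let $R=\lceil\log^2n\rceil$ and $\eta=n^{-3/4}$. Define
\[
Y_0=\{tv_i:i\in[n],\ t\in\{0,\dots,n\}\},\qquad Y=Y_0+Y_0,
\]
and let $Z$ be the sum of $R+2$ copies of $Y_0$. Thus $0\in Y_0\subseteq Y\subseteq Z$, with $|Y|\le n^5$ and $\log|Z|=O(\log^3n)$. Let $G$ be the graph on $[n]$ in which $ij$ is an edge if $|h_{ij}(z)|>\eta$ for some $z\in Z$. We first show that $G$ is sparse.

\begin{lem}\label{lem:sparse}
The graph $G$ has $O(n^{3/2}\log^6n)$ edges.
\end{lem}

\begin{proof}
For $i<j$ choose $z_{ij}\in Z$ maximising $|h_{ij}|$. Let $c_{ij}=h_{ij}(z_{ij})$ and $\sigma=(\sum_{i<j}c_{ij}^2)^{1/2}$. Apply Fact~\ref{fact:tame}(2) to the set $Z$, with $U=0$ and $\eps=1/n$, and pick one element of each colour. This gives $w_1,\dots,w_N$, with $\log N=O(\log^3n)$, such that for each outcome of $W$ there is $k$ with $|g(z+W)-g(z+w_k)|\le1/n$ for all $z\in Z$. Put
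\[
P_k=\sum_{i<j}c_{ij}\,g(z_{ij}+w_k)\,\xi_i\xi_j.
\]
Since $\sum_{i<j}|c_{ij}|\le n\sigma$, we have
\[
\sigma^2=\E\sum_{i<j}c_{ij}\,g(z_{ij}+W)\,\xi_i\xi_j\le\E\max_k|P_k|+\sigma.
\]
Each $P_k$ is a quadratic polynomial with deterministic coefficients and $\|P_k\|_2\le\sigma$. The hypercontractive inequality \cite[Theorem~9.21]{OD} gives $\|P_k\|_q\le(q-1)\|P_k\|_2$ for $q\ge2$. Taking $q=2+\log N$, we get $\E\max_k|P_k|\le N^{1/q}q\sigma\le eq\sigma$. Hence $\sigma=O(\log^3n)$, and $G$ has at most $\sigma^2/\eta^2$ edges.
\end{proof}

For $J\subseteq[n]$ and $t\in\ZZ^J$ write $t\cdot v=\sum_{j\in J}t_jv_j$. Suppose that $J$ is independent in $G$, that $|J|\le R$, and that $1\le\ell\le n$. Then
\begin{equation}\label{eq:separate}
|h_i(y+t\cdot v)-h_i(y+t_iv_i)|\le2R\ell\eta\qquad\text{for }i\in J,\ y\in Y,\ t\in\{0,\dots,\ell\}^J.
\end{equation}
Indeed, we can walk from $y+t_iv_i$ to $y+t\cdot v$ inside $Z$ using at most $R\ell$ steps $v_j$ with $j\in J\setminus\{i\}$, and by \eqref{eq:second} each step changes $h_i$ by at most $2\eta$.

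Next, apply Fact~\ref{fact:tame}(2) to the set $Y$, with $U=W$ and $\eps=1/n$. We obtain a colouring of $\Gamma(v)$ with at most $n^{7V}$ colours, fixed for the rest of the section, such that if $w,w'$ have the same colour then
\begin{equation}\label{eq:colour}
|F(y+w)-F(y+w')|\le\frac1n\quad\text{and}\quad|h_i(y+w)-h_i(y+w')|\le\frac1n\qquad\text{for }y\in Y,\ i\in[n].
\end{equation}

Identity \eqref{eq:second} says nothing about how $h_i$ varies in its own direction $v_i$. We recover this information from the colouring. Call $i$ \emph{good} if $|h_i(y+v_i)-h_i(y)|\le5R\eta$ for all $y\in Y$. We will use Tur\'an's theorem in the following form: a graph with $u$ vertices and $e$ edges has an independent set of size at least $u^2/(u+2e)$.

\begin{lem}\label{lem:good}
At least $n/2$ indices are good.
\end{lem}

\begin{proof}
Otherwise, Lemma~\ref{lem:sparse} and Tur\'an's theorem give an independent set $J$ of size $R$ with no good element. As $2^R>n^{7V}$, there are distinct $t,t'\in\{0,1\}^J$ such that $t\cdot v$ and $t'\cdot v$ have the same colour. Choose $i$ with $t_i\ne t_i'$. By \eqref{eq:colour} and two applications of \eqref{eq:separate} with $\ell=1$, every $y\in Y$ satisfies
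\[
|h_i(y+v_i)-h_i(y)|\le4R\eta+1/n\le5R\eta.
\]
So $i$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Let $s=\lceil80V\rceil$ and $\ell=\lfloor n^{1/10}\rfloor$. For each $i$ choose $y_i\in Y_0$ maximising $|h_i|$. By \eqref{eq:first}, it suffices to find $i$ with $|h_i(y_i)|=O(n^{-1/2})$.

Add to $G$ an edge $ij$ for every ordered pair of distinct indices with $|h_j(y_i)|>4\sqrt{s/n}$. By \eqref{eq:bessel}, this adds at most $n^2/(16s)$ edges. By Lemmas~\ref{lem:sparse} and~\ref{lem:good} and Tur\'an's theorem, the good indices contain an independent set of the enlarged graph of size at least
\[
\frac{n^2/4}{n^2/(8s)+o(n^2)}\ge s.
\]
Let $J$ be such a set of size exactly $s$, and note that $s\le R$.

Consider $y\in Y_0$ and $t\in\{0,\dots,\ell\}^J$. For $j\in J$, the points $y,y+v_j,\dots,y+t_jv_j$ lie in $Y$. Since $j$ is good, \eqref{eq:separate} gives
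\[
|h_j(y+t\cdot v)-h_j(y)|\le2R\ell\eta+5R\ell\eta=7R\ell\eta.
\]
Walk from $y$ to $y+t\cdot v$ in at most $s\ell$ steps $v_j$ with $j\in J$. The last estimate applies at both ends of every step, so by \eqref{eq:first},
\begin{equation}\label{eq:affine}
\Big|F(y+t\cdot v)-F(y)-2\sum_{j\in J}t_jh_j(y)\Big|\le14sR\ell^2\eta=O(n^{-11/20}\log^2n).
\end{equation}

Now $(\ell+1)^s\ge n^{8V}>n^{7V}$, so there are distinct $t,t'\in\{0,\dots,\ell\}^J$ such that $t\cdot v$ and $t'\cdot v$ have the same colour. By \eqref{eq:colour} and \eqref{eq:affine},
\[
\Big|\sum_{j\in J}(t_j-t'_j)h_j(y)\Big|\le n^{-1/2}\qquad\text{for all }y\in Y_0.
\]
The pair $t,t'$ does not depend on $y$. So we may choose $i\in J$ maximising $|t_i-t_i'|$, substitute $y=y_i$, and divide by $|t_i-t'_i|\ge1$. This gives
\[
|h_i(y_i)|\le n^{-1/2}+\sum_{j\in J\setminus\{i\}}|h_j(y_i)|\le(1+4s^{3/2})\,n^{-1/2}.\qedhere
\]
\end{proof}

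\section{Comparison with lattice walks}\label{sec:comparison}

We now deduce Theorem~\ref{thm:main}. The error in Theorem~\ref{thm:lipschitz} is additive, whereas the probabilities of interest are small. We deal with this by passing to a subsequence for which discarding half of the terms increases the maximum by only a constant factor.

\begin{prop}\label{prop:replace}
For all $V,A\ge1$ there is $c_0>0$ such that the following holds for $n$ large in terms of $V,A$. Let $f$ be $V$-tame for $(v_1,\dots,v_n)$, and suppose that $p=\sup_x\E f(x+W)\ge n^{-A}$. Then there are $i\in[n]$ and $x\in\RR^d$ with
\[
\sum_{0\le t<\sqrt n}f(x+tv_i)\ge c_0\,p\sqrt n.
\]
\end{prop}

\begin{proof}
For $I\subseteq[n]$ let $p(I)=\sup_x\E f(x+W_I)$, so $p\le p(I)\le1$ by \eqref{eq:condition}. Choose $I$ maximising $|I|^{2A}p(I)$. Comparison with $[n]$ gives $p(I)\ge(n/|I|)^{2A}p$, and hence
\begin{equation}\label{eq:scale}
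|I|\ge\sqrt n,\qquad p(I)\sqrt{|I|}\ge p\sqrt n.
\end{equation}
Partition $I$ into sets $I',I''$, each of size at least $|I|/3\ge n^{1/3}$. Let $M=p(I')$, so that $n^{-A}\le M\le9^Ap(I)$ by the choice of $I$. By parts 1 and 3 of Fact~\ref{fact:tame}, the function $g(y)=\E f(y+W_{I'})/M$ is $3(A+1)V$-tame for $(v_i)_{i\in I''}$. Also, $\E g(y+W_{I''})=\E f(y+W_I)/M$.

Choose $x$ with $\E f(x+W_I)\ge p(I)/2$. Theorem~\ref{thm:lipschitz} gives $i\in I''$ such that
\[
\E f(x+tv_i+W_I)\ge\frac{p(I)}2-O_{V,A}\bigg(\frac{p(I)\,t}{\sqrt{|I|}}\bigg)\qquad\text{for }t\in\{0,\dots,|I''|\}.
\]
For a small enough $c_1=c_1(V,A)\in(0,1/3)$, the right-hand side is at least $p(I)/4$ whenever $0\le t\le c_1\sqrt{|I|}$. Summing over these $t$ and using $f\ge0$ and \eqref{eq:scale}, we get
\[
\E\sum_{0\le t<\sqrt n}f(x+W_I+tv_i)\ge\frac{c_1}4\,p(I)\sqrt{|I|}\ge\frac{c_1}4\,p\sqrt n.
\]
It remains to fix a suitable outcome of $W_I$.
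\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=\Pr(X\in S)$ and $L=\lceil\sqrt b\rceil$. If $S$ is nonempty then some grid of the required form meets $S$, and $S$ has density at least $L^{-r}$ in it. So we may assume that $p>L^{-r}$ and that $b$ is large in terms of $r,D$. Let $m=\lfloor b/(2r)\rfloor$, so that $\sqrt m\le L\le4\sqrt{rm}$. Take $V$ from Lemma~\ref{lem:tame} and then $c_0$ from Proposition~\ref{prop:replace}, both with $A=r$, and set $c=c_0/(4\sqrt r)$.

Let $\tau_1,\dots,\tau_r$ be uniform on $\{0,\dots,L-1\}$, independent of each other and of the $\xi_i$. We will choose disjoint sets $I_1,\dots,I_r\subseteq[n]$ of size $2m$ and indices $i_j\in I_j$. Write
\[
E_j=\operatorname{span}(v_{i_1},\dots,v_{i_j}),\qquad U_j=\tau_1v_{i_1}+\dots+\tau_jv_{i_j},\qquad K_j=[n]\setminus(I_1\cup\dots\cup I_j).
\]
Our choices will satisfy $\dim E_j=j$ and
\[
\pi_j:=\sup_x\Pr(x+U_j+W_{K_j}\in S)\ge c^jp.
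\]
This holds for $j=0$. Suppose that it holds for some $j<r$. As $b$ is large, $\pi_j\ge c^jL^{-r}\ge m^{-r}$.

There are at least $b-2jm\ge2m$ indices $i\in K_j$ with $v_i\notin E_j$. Let $I_{j+1}$ consist of any $2m$ of them. By \eqref{eq:condition} we have $\sup_x\Pr(x+W_{I_{j+1}}\in S)\ge m^{-r}$. So Lemma~\ref{lem:tame} gives $I\subseteq I_{j+1}$ of size $m$ such that $1_S$ is $V$-tame for $(v_i)_{i\in I}$. By Fact~\ref{fact:tame}(1), the same is true of
\[
f(y)=\Pr(y+U_j+W_{K_{j+1}}\in S),
\]
and $\sup_x\E f(x+W_I)\ge\pi_j$ by \eqref{eq:condition}. Proposition~\ref{prop:replace} now provides $i_{j+1}\in I$ and $x$ such that
\[
\pi_{j+1}\ge\frac1L\sum_{t=0}^{L-1}f(x+tv_{i_{j+1}})\ge\frac{c_0\pi_j\sqrt m}{L}\ge c\,\pi_j.
\]
This completes the construction. A last application of \eqref{eq:condition} gives $\max_x\Pr(x+U_r\in S)\ge c^rp$. Since $x+U_r$ is uniform on a grid of the required form, the first assertion follows. Applying it to the translates of $S$ gives the upper bound on $p_r(S,b)$.

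For the lower bound, let $Q$ be a grid of side $L$ with generators $u_1,\dots,u_r$, and take $b$ copies of each $u_j/2$ as the coefficients. This sequence is $(r,b)$-spanning. A binomial random variable with parameters $b$ and $1/2$ takes each of its $L$ central values with probability $\Omega(1/L)$. So a suitable translate of $X$ takes each value in $Q$ with probability $\Omega_r(L^{-r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Andrews~\cite{And} proved that a full-dimensional lattice polytope in $\RR^r$ of volume $M$ has $O_r(M^{(r-1)/(r+1)})$ vertices. Hence a subset of $\{0,\dots,L-1\}^r$ in convex position has $O_r(L^{r(r-1)/(r+1)})$ points. (If its affine span is a proper subspace, first project this span bijectively onto a coordinate subspace.) So $\delta_r(S,L)=O_r(L^{-2r/(r+1)})$, and we apply Theorem~\ref{thm:main} with $D=d+1$.

Conversely, B\'ar\'any and Larman~\cite{BL} showed that the convex hull of the integer points in a ball of large radius $L/3$ about the origin in $\RR^r$ has $\Omega_r(L^{r(r-1)/(r+1)})$ vertices. Take $S$ to be this vertex set, and use the lower bound in Theorem~\ref{thm:main}.
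\end{proof}

\section{Lattice points in definable sets}

To obtain Theorems~\ref{thm:linefree} to~\ref{thm:smallball}, it remains to count lattice points. For $T\subseteq\RR^r$ and $L\ge2$, write $N(T,L)=|T\cap\ZZ^r\cap[-L,L]^r|$.

In this section $T$ ranges over a fixed definable family, and implicit constants depend only on this family (and on $\eps$, where it appears). The sets that we build from $T$, such as slices, cells and intersections with hypersurfaces of bounded degree, again range over definable families. We use the following standard facts from \cite{vdD}: the basic properties of dimension, the existence of $C^2$ cell decompositions, and that the members of a definable family have $O(1)$ connected components. In particular, a countable member has $O(1)$ points.

We also use the following counting theorems, in which $\eps>0$ is arbitrary.

\begin{thm}[Pila and Wilkie \cite{PW}]\label{thm:PW}
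If $\dim T<r$, then the points counted by $N(T,L)$ lie on $O(L^\eps)$ algebraic hypersurfaces of degree $O(1)$. If $T$ contains no infinite connected semi-algebraic set, then $N(T,L)=O(L^\eps)$.
\end{thm}

The first assertion is the Main Lemma of \cite{PW}. It is stated there for rational points in $(0,1)^r$, and one reduces to that case by the substitutions $x_j\mapsto\pm1/x_j$.

\begin{thm}\label{thm:algebraic}
The following bounds hold with constants depending only on $\eps$ and the degree.
\begin{enumerate}
\item \textup{(Bombieri and Pila \cite{BP})} An absolutely irreducible plane curve $C$ of degree $\Delta$ has $N(C,L)=O(L^{1/\Delta+\eps})$.
\item \textup{(Heath-Brown \cite[Theorem~3]{HB})} Let $C$ be an absolutely irreducible conic whose equation has nondegenerate quadratic part and integer coefficients of absolute value at most $H$. Then $N(C,L)=O((HL)^\eps)$.
\item \textup{(Vermeulen \cite[Theorem~1.2]{Ver})} Let $C\subseteq\RR^3$ be the zero set of an irreducible polynomial over $\QQ$ of degree at least $3$ which is not a polynomial in two linear forms. Then $N(C,L)=O(L^{2/\sqrt3+\eps})$.
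\end{enumerate}
\end{thm}

Our first lemma is well known.

\begin{lem}\label{lem:cover}
If $\dim T\le k$, then $T\cap[-L,L]^r$ can be covered by $O(L^k)$ unit cubes. In particular, $N(T,L)=O(L^k)$.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. Only finitely many hyperplanes $\{x_j=c\}$ meet $T$ in dimension $k$. Tile $\RR^r$ with closed unit cubes, using a translate of the standard tiling whose walls avoid these hyperplanes, and keep the tiles meeting $[-L,L]^r$. A connected component of $T$ which meets a tile either lies in its interior or meets its boundary. The first alternative accounts for $O(1)$ tiles. By induction, applied to the intersection of $T$ with each of the $O(L)$ relevant walls, the second accounts for $O(L^k)$ tiles.
\end{proof}

To avoid losing a factor $L^\eps$ in our sharp bounds, we treat conics separately.

\begin{lem}\label{lem:conic}
An absolutely irreducible conic $C$ has $N(C,L)=O(L^{1/2})$. If the quadratic part of its equation is nondegenerate, then $N(C,L)=O(L^\eps)$.
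\end{lem}

\begin{proof}
We may assume $N(C,L)\ge5$. Five points determine $C$, so it has an equation with integer coefficients of size $L^{O(1)}$. The nondegenerate case now follows from Theorem~\ref{thm:algebraic}(2).

Otherwise the equation is $Au^2+\gamma x+\lambda y+\kappa=0$, where $u=\alpha x+\beta y$ and all constants are integers of size $L^{O(1)}$. We may assume $A\beta\ne0$, and $\alpha\lambda\ne\beta\gamma$ by irreducibility. A point of $C$ is determined by $u$, and
\[
x=\frac{\beta Au^2+\lambda u+\beta\kappa}{\alpha\lambda-\beta\gamma}=\frac{P(u)}q,
\]
where $P\in\ZZ[u]$ is quadratic, $1\le q\le L^{O(1)}$, and no prime divides $q$ and all coefficients of $P$. It suffices to count integers $u$ with $q\mid P(u)$ and $|P(u)|\le qL$. The latter condition confines $u$ to two intervals of length $2\sqrt{qL}$.

Let $p^e$ be a prime power exactly dividing $q$. We claim that the roots of $P$ modulo $p^e$ lie in one residue class modulo $p^{\lceil e/2\rceil}$, or in two classes modulo $p^{\lceil(e+1)/2\rceil}$. Indeed, if $u_0$ is a root then $P(u_0+s)\equiv s(c_2s+c_1)\pmod{p^e}$, where $p$ does not divide both $c_1$ and $c_2$. If $p\mid c_2$ then every root has $p^e\mid s$. Otherwise the condition is $p^e\mid s(s-s_1)$ for some integer $s_1$. If $p^{\lceil e/2\rceil}\mid s_1$, this forces $p^{\lceil e/2\rceil}\mid s$. If not, then one of $s$ and $s-s_1$ has $p$-adic valuation less than $e/2$, so the other has valuation greater than $e/2$. This proves the claim.

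By the Chinese remainder theorem, the roots of $P$ modulo $q$ lie in at most $2^{\omega(q)}$ residue classes of total density at most $q^{-1/2}\prod_p\max(1,2/\sqrt p)\le2q^{-1/2}$. Here $\omega(q)$ is the number of prime factors of $q$. So $N(C,L)=O(\sqrt L+2^{\omega(q)})$, which is $O(\sqrt L)$ by the divisor bound.
\end{proof}

\begin{lem}\label{lem:linefree}
Suppose that $T\subseteq\RR^r$ contains no line segment. Then $N(T,L)$ is $O(1)$ if $r=1$, is $O(L^{1/2})$ if $r=2$, and is $O(L^{2/\sqrt3+\eps})$ if $r=3$.
\end{lem}

\begin{proof}
Note that $\dim T<r$ and that $T$ meets each line in $O(1)$ points. This settles $r=1$.

Let $r=2$. By Theorem~\ref{thm:PW}, the relevant points lie on $O(L^{1/12})$ curves of bounded degree, which we may take to be irreducible over $\RR$. A curve meeting $T$ in a finite set contributes $O(1)$ points. Every other curve has infinitely many real points, so it is absolutely irreducible, and it is not a line. By Theorem~\ref{thm:algebraic}(1), those of degree at least $3$ contribute $O(L^{1/12}L^{1/3+1/12})=O(L^{1/2})$ points in total.

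By Lemma~\ref{lem:conic}, it remains to show that only $O(1)$ absolutely irreducible conics meet $T$ in an infinite set. Now $T$ is a finite disjoint union of points and open arcs, and each such conic contains an open subarc of one of these arcs. Distinct conics share at most four points, so their subarcs are disjoint. Hence there are only countably many such conics. Their coefficient vectors of unit length form a member of a definable family, so there are $O(1)$ of them.

Let $r=3$. By Theorem~\ref{thm:PW}, it suffices to bound $N(T\cap C,L)$ for the zero set $C$ of a nonzero polynomial $P$ of bounded degree. As we are covering integer points, we may take $P$ to have rational coefficients and to be irreducible over $\QQ$. If $P$ is a polynomial in two linear forms, then $T\cap C$ projects with finite fibres into a plane curve. It therefore has dimension at most $1$, and contributes $O(L)$ points by Lemma~\ref{lem:cover}. Otherwise, if $\deg P\ge3$ we apply Theorem~\ref{thm:algebraic}(3).

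In the remaining case $\deg P=2$, and the matrix of the quadratic part has rank at least $2$. Its adjugate is nonzero, so the quadratic form of the adjugate is nonzero at some vector $w$ of the form $e_i$ or $e_i+e_j$ with $i\ne j$. Equivalently, the quadratic part of $P$ is nondegenerate on $w^\perp$. Slice by the $O(L)$ relevant planes $\langle w,x\rangle=c$, $c\in\ZZ$, and drop the $i$th coordinate. Each slice of $C$ is either a union of two complex lines, which meets $T$ in $O(1)$ points, or has $O(L^\eps)$ relevant points by Lemma~\ref{lem:conic}. So $N(T\cap C,L)=O(L^{1+\eps})$.
\end{proof}

\begin{lem}\label{lem:nonflat}
Suppose that $1\le k<r$, that $\dim T\le k$, and that $T$ contains no nonempty open subset of a $k$-dimensional affine subspace. Then $N(T,L)=O(L^{k-1/2})$.
\end{lem}

\begin{proof}
Decompose $T$ into $O(1)$ cells of class $C^2$. By Lemma~\ref{lem:cover}, we may ignore sets of dimension less than $k$. After permuting coordinates, a $k$-dimensional cell is the graph of a definable $C^2$ map $\psi:\Omega\to\RR^{r-k}$ with $\Omega\subseteq\RR^k$ open. By assumption, the set where all second derivatives of $\psi$ vanish has empty interior, so we may ignore it too. The rest of $\Omega$ is covered by the open sets
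\[
\Omega_{j,w}=\{z\in\Omega:\partial_w^2\psi_j(z)\ne0\},
\]
where $1\le j\le r-k$ and $w$ has the form $e_i$ or $e_i+e_{i'}$ with $i\ne i'$.

Fix $j$ and $w$. The integer points of $[-L,L]^k$ are covered by $O(L^{k-1})$ progressions $\{z+tw:t\in\ZZ,\ |t|\le2L\}$. For each $z$, the plane set $\{(t,\psi_j(z+tw)):t\in\RR,\ z+tw\in\Omega_{j,w}\}$ contains no line segment. By Lemma~\ref{lem:linefree}, it has $O(L^{1/2})$ integer points in $[-2L,2L]^2$. Summing over $z$, $j$ and $w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:linefree} and~\ref{thm:definable}]
We may assume that $L=\lceil\sqrt b\rceil\ge2$. In Theorem~\ref{thm:linefree} we may also assume $r\le3$, since an $(r,b)$-spanning sequence with $r>3$ is $(3,b)$-spanning. By Theorem~\ref{thm:main},
\[
\Pr(X\in S)=O_S\big(L^{-r}N(T,L)\big),\qquad T=\varphi^{-1}(S),
\]
for some injective affine map $\varphi:\RR^r\to\RR^d$. As $\varphi$ varies, the sets $T$ form a definable family. They have dimension at most $\dim S$, and they inherit each assumption that $S$ does not contain a set of a given kind. So Theorem~\ref{thm:linefree} follows from Lemma~\ref{lem:linefree}. The three parts of Theorem~\ref{thm:definable} follow from Lemma~\ref{lem:cover}, Lemma~\ref{lem:nonflat} and Theorem~\ref{thm:PW}, respectively.
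\end{proof}

For the small-ball estimate we need a grid whose points are well separated.

\begin{proof}[Proof of Theorem~\ref{thm:smallball}]
The set $S^+=\{y:\dist(y,S)\le1\}$ is definable, and the coefficients are $(d,b)$-spanning. Let $L=\lceil\sqrt b\rceil$. We may assume that $b$ is large and that $\Pr(X\in S^+)>L^{-d}$. Run the construction in the proof of Theorem~\ref{thm:main} for $S^+$ with $r=d$, always taking $I_{j+1}$ to consist of $2m$ indices $i\in K_j$ with $\dist(v_i,E_j)$ as large as possible. Our assumption, applied to a unit vector orthogonal to $E_j$, shows that these distances are at least $2$. So the numbers $\lambda_j=\dist(v_{i_j},E_{j-1})$ satisfy
\[
\lambda_j\ge2,\qquad \lambda_j\ge\dist(v_{i_{j'}},E_{j-1})\quad\text{for }j'>j.
\]
Let $M$ be the matrix with columns $v_{i_1},\dots,v_{i_d}$. By the Gram--Schmidt process, $M$ is the product of an orthogonal matrix, the matrix $\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, and an upper triangular matrix with unit diagonal and entries in $[-1,1]$. Hence $\|M^{-1}\|=O_d(1)$.

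The resulting grid $Q$ is the image of $\{0,\dots,L-1\}^d$ under a map $\varphi(t)=x+Mt$. If $\varphi(t)\in S^+$, then $t$ is within distance $O_d(1)$ of $\varphi^{-1}(S)$. By Lemma~\ref{lem:cover} we get $|S^+\cap Q|=O_S(L^k)$, and so $\Pr(X\in S^+)=O_S(L^{k-d})$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The dichotomy in Corollary~\ref{cor:all} is special to rank one, so some assumption on $S$ is needed in higher rank. Let $u_1,u_2,\ldots\in\RR$ be linearly independent over $\QQ$, let $B$ be the set of their finite subset sums, and let $S=B\times\{0\}\subseteq\RR^2$. A grid meets the horizontal axis within a coset of a cyclic group, and such a coset contains at most two points of $S$. Thus $\delta_2(S,\lceil\sqrt b\rceil)\le2/b$. On the other hand $p_2(S,b)=\Theta(b^{-1/2})$. The upper bound is Erd\H os's theorem, and for the lower bound we take the coefficients $(u_1/2,0),\dots,(u_b/2,0)$ together with $b$ copies of $(0,1)$.

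By Theorem~\ref{thm:main}, finding the best exponent in the case $r\ge3$ of Theorem~\ref{thm:linefree} is equivalent to a lattice point problem, which we have not solved. The exponent cannot be smaller than $-1$. Indeed, the points of $\{1,\dots,L\}^r$ have $O_r(L^2)$ different norms, so the unit sphere has density $\Omega_r(L^{-2})$ in some grid. The only source of the exponent $2/\sqrt3$ in Lemma~\ref{lem:linefree} is the case of cubic surfaces, since \cite{Ver} gives $O(L^{1+\eps})$ in all higher degrees. The same bound for the cubic surfaces in Theorem~\ref{thm:algebraic}(3) would give $\Pr(X\in S)\le b^{-1+o(1)}$.

Finally, we have not tried to optimise the constant in Theorem~\ref{thm:main}. It would be interesting to know how it grows with the VC-dimension, already for $r=1$.

\end{document}
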